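\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\V{\mathbb{V}}
\newcommand\g{\mathfrak{g}}
\newcommand\bb{\mathfrak{b}}
\newcommand\uu{\mathfrak{u}}
\newcommand\emm{\mathfrak{m}}
\newcommand\mf{\mathcal{F}}
\newcommand\ml{\mathcal{L}}
\newcommand\ba{\mathbf{a}}
\newcommand\sll{\operatorname{sl}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Crit{\operatorname{Crit}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

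\begin{document}
\title[Complete master functions]{Complete master functions and Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale, Mukhin and Varchenko identified the critical scheme of an
$\sll_{N+1}$ master function with an open, possibly empty, part of a cell in
a flag bundle over an intersection of Schubert varieties. We show that the
entire cell is the critical scheme of the Gaiotto--Witten superpotential, and
prove the corresponding statement for every simple Lie algebra. The
correspondence preserves the singularity of the function, and not only its
multiplicity. The whole flag bundle is also a critical scheme, and the
Schubert intersection is a fiber of the logarithmic gradient of an explicit
determinant.
\end{abstract}
\maketitle

\section*{Introduction}

Mukhin and Varchenko \cite{MV1} related two kinds of objects:
\begin{enumerate}
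\item critical points of master functions of $\sll_{N+1}$;
\item spaces $V\subset\C[x]$ of dimension $N+1$ with given ramification,
equipped with a sufficiently general complete flag $E_\bullet$.
\end{enumerate}

We recall the master functions for any simple Lie algebra $\g$. Let
$\alpha_1,\dots,\alpha_N$ be its simple roots, $d_i=(\alpha_i,\alpha_i)/2$
and $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Attach dominant integral weights
$\Lambda_s$ to finitely many distinct points $z_s\in\C$ and put
$T_i=\prod_s(x-z_s)^{(\Lambda_s,\alpha_i)/d_i}$. Thus $T_1,\dots,T_N$ are
arbitrary monic polynomials. Given $l\in\mathbb{Z}_{\geq0}^N$, take
$|l|=\sum l_i$ variables $t_a$, of which $l_i$ have color $i$, and write
$i(a)$ for the color of $t_a$. {\it The master function} is
$$
\Phi(t)\ =\ \prod_a T_{i(a)}(t_a)^{-d_{i(a)}}\
\prod_{a<b}(t_a-t_b)^{(\alpha_{i(a)},\alpha_{i(b)})}\ .
$$
Put $y_i=\prod_{i(a)=i}(x-t_a)$. The function $\Phi$ is considered on the
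set where the tuple $y=(y_1,\dots,y_N)$ is {\it generic}, that is,
\begin{itemize}
\item each $y_i$ has simple roots and is coprime to $T_i$;
\item $y_i$ and $y_j$ are coprime whenever $a_{ij}<0$.
\end{itemize}

The spaces $V$ in (2) form a finite intersection $\Omega$ of Schubert cells.
The pairs $(V,E_\bullet)$ form a flag bundle $\Fl\to\Omega$, which is a union
of relative Schubert cells $\Fl_w$. Belkale, Mukhin and Varchenko \cite{BMV}
proved that an open subscheme $\Fl^o_w\subset\Fl_w$, cut out by genericity
conditions, is the critical scheme of a master function, taken up to
permutations of the variables. Hence the multiplicities in (1) and (2) agree.

The genericity conditions can discard everything. The smallest cell is
$\Omega$ itself, and it is the one used in the Bethe ansatz. Its generic part
can be empty for every position of the points $z_s$, although $\Omega$ is not.
This is the counterexample of \cite{MV3} to the Bethe ansatz conjecture.

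In this paper we remove the genericity conditions and the restriction to
$\sll_{N+1}$, and we compare the functions themselves. We use a function
$\Psi$ on a smooth variety $Z_l$ of dimension $2|l|$, the space of monopoles.
Over the set of generic tuples it equals
$\pm\Phi(t)\prod_a(u_ae^{-u_a})^{d_{i(a)}}$ in suitable coordinates $(t,u)$.
We prove the following.
\begin{itemize}
\item For $\sll_{N+1}$ the critical scheme of $\Psi$ is the entire cell
$\Fl_w$. For any $\g$ it is the corresponding scheme of horizontal curves in
the Langlands dual flag variety (Theorem \ref{main}).
\item At all critical points lying over a given $V\in\Omega$, in all the
cells, the functions $\log\Psi$ and $\log\Phi$ have the same singularity, up
to squares of new variables and variables on which they do not depend
(Theorem \ref{cells}).
\item The whole bundle $\Fl$ is a critical scheme, and $\Omega$ is a fiber
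of $d\log D$ for a determinant $D$ that does not depend on the $T_i$ (Theorem
\ref{whole}).
\end{itemize}
One consequence is that the count of critical points conjectured in
\cite{MV1}, which fails for $\Phi$, holds for $\Psi$ when $\g=\sll_{N+1}$
(Corollary \ref{count}). We do not construct $\Psi$ for Kac--Moody algebras,
but the invariance of the singularity under reproduction extends to them
(Corollary \ref{KM}).

The function $\Psi$ is not new. Up to signs and normalization, $\log\Psi$ is
the superpotential which Gaiotto and Witten \cite{GW} introduced for $SL_2$ and
related to the Bethe equations. Braverman, Dobrovolska and Finkelberg
\cite{BDF} defined it for all groups and computed it in the coordinates of
\cite{FKMM}. To our knowledge its critical scheme has not been determined
outside the generic locus. On the level of sets, the relation between critical
points of $\Phi$, Miura opers and Schubert cells is known for every $\g$
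\cite{Fr1,MV2}, and Frenkel \cite{Fr2} describes the nongeneric Miura opers
by separate equations for each type of degeneration. The algebra of functions
on $\Omega$ was identified with a Bethe algebra in \cite{MTV}; see \cite{R}
for opers of other types.

The proof of the main theorem rests on a residue formula for $d\log\Psi$ which
does not mention the roots of the $y_i$ (Lemma \ref{dtau}). It therefore stays
valid when the roots collide. As in \cite{BMV}, we obtain statements about
schemes by working with points over rings.

\subsection*{Notation}
All rings $A$ are commutative $\C$-algebras. A monic polynomial has leading
coefficient $1$, and a prime denotes $d/dx$. For $f\in A((x^{-1}))$ we write
$f_+$ for the polynomial part and $\oint f$ for the coefficient of $x^{-1}$.
For a rational function, $\oint f$ is the sum of the finite residues. For monic
$y$, the resultant $\Res(y,f)$ is the product of the values of $f$ at the
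roots of $y$.

Let $\Psi$ be a nowhere vanishing holomorphic function on a smooth variety,
with $d\log\Psi$ algebraic. Then $\Crit\Psi$ is the scheme of zeros of
$d\log\Psi$. An $A$-point belongs to it if and only if $d\log\Psi$ vanishes on
all its extensions to $A[\epsilon]/(\epsilon^2)$. The first order variation
along such an extension is denoted by $\delta$.

\section{Formulation of the main result}

\subsection{Some preliminaries}
Let $G$ be the simply connected group whose Lie algebra $\check\g$ is
Langlands dual to $\g$. It has Chevalley generators $e_i,f_i,h_i$ with
$[h_j,e_i]=a_{ij}e_i$. Let $B=HU$ and $B_-=HU_-$ be the corresponding Borel
subgroups, and $\bb,\uu,\bb_-,\uu_-$ the Lie algebras of $B,U,B_-,U_-$.

Fix a faithful representation $\V$ of $G$, the vector representation if
$G=SL_{N+1}$, and put $\la X,Y\ra=\tr_\V(XY)$. We normalize the scalar product
of roots by $(\alpha_i,\alpha_j)=\la h_i,h_j\ra$, so that
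$d_i=\la e_i,f_i\ra$. Another normalization would only multiply $\log\Phi$ by
a constant.

For $n\in U$ let $n_i$ be the coefficient of $e_i$ in $\log n$. For
$m\in U_-$ let $m_i$ be the coefficient of $f_i$ in $\log m$. These are
homomorphisms to the additive group. The principal minors $\Delta_i$ are the
regular functions on $G$ with $\Delta_i(m\prod_jc_j^{h_j}\,n)=c_i$.

Let $M_l(A)$ be the set of $P\in G(A[x])$ such that each $y_i=\Delta_i(P)$ is
monic of degree $l_i$. Over $A[x][1/y_1\cdots y_N]\subset A((x^{-1}))$ such a
$P$ has a Gauss decomposition
$$
P=m\,h\,n,\qquad m\in U_-,\quad h=\prod_iy_i^{h_i},\quad n\in U .
$$
Put $Y_i=\prod_jy_j^{a_{ij}}$, so that $\Ad_he_i=Y_ie_i$ and
$\Ad_hf_i=Y_i^{-1}f_i$. We will often use the identity
\begin{equation}\label{gauss}
\Ad_n(P^{-1}P')=\Ad_{h^{-1}}(m^{-1}m')+h^{-1}h'+n'n^{-1}.
\end{equation}

\subsection{The complete master function}
Let $Z_l$ be the scheme of maps $\phi:\mathbb{P}^1\to G/B$ with
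$\phi(\infty)=B$ which have degree $l_i$ with respect to the Schubert divisor
$\{\Delta_i=0\}$. It is a smooth irreducible variety of dimension $2|l|$, see
\cite{FKMM,BDF}. Its points are
\begin{equation}\label{points}
Z_l(A)\ =\ U_-(A[x])\,\backslash\, M_l(A)\,/\,U(A[x]).
\end{equation}
Indeed, $P\in M_l(A)$ has a unique left $U_-(A[x])$-translate with
$m=1+O(x^{-1})$. We call this translate {\it based}. For based $P$, the map
$x\mapsto P(x)B$ extends to a point of $Z_l(A)$. Conversely, for
$\phi\in Z_l(A)$ the pull back of $\{\Delta_i=0\}$ misses $\infty$, so it is
defined by a monic polynomial $y_i$ of degree $l_i$. The local lifts of $\phi$
to $G$ with $\Delta_i=y_i$ for all $i$ form a $U$-torsor on the affine line over
$A$. This torsor is trivial since $U$ is unipotent.

We write $[P]$ for the class of $P$. The function $\hat y_i=y_in_i$ is a
matrix coefficient of $P$ in the $i$-th fundamental representation. Hence it
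is a polynomial, and its class modulo $y_i$ depends only on $[P]$. Define
$$
\tau=\prod_i\Res(y_i,\hat y_i)^{d_i}\prod_{i<j}\Res(y_i,y_j)^{(\alpha_i,\alpha_j)},
\qquad
\chi=\sum_id_i\oint T_i\,n_i\ .
$$
The function $\chi$ is regular on $Z_l$. The rational function $\tau$ is
regular and nowhere zero, see \cite{BDF} or Lemma \ref{dtau}. We call
$$
\Psi\ =\ \Psi_l\ =\ \tau\,e^{-\chi}
$$
{\it the complete master function}.

\subsection{Intersections of Schubert cells}\label{schubert}
Let $\g=\sll_{N+1}$. Fix exponents $0\le b_{s,1}<\dots<b_{s,N+1}\le d$ at each
$z_s$ and degrees $0\le c_1<\dots<c_{N+1}\le d$ with
$$
\sum_s\sum_k(b_{s,k}-k+1)=\sum_k(c_k-k+1).
$$
This is a basic situation in the sense of \cite{BMV}. Let
$\Omega\subset\Gr(N+1,\C_d[x])$ be the scheme theoretic intersection of the
corresponding Schubert cells; here $\C_d[x]$ consists of the polynomials of
degree at most $d$. For a local ring $A$, a point of $\Omega(A)$ is a
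submodule $V\subset A[x]$ which has
\begin{itemize}
\item a basis of monic polynomials of degrees $c_1,\dots,c_{N+1}$;
\item for each $s$, a basis $(x-z_s)^{b_{s,k}}g_k$ with $g_k(z_s)$ invertible.
\end{itemize}
Let $\Fl\to\Omega$ be the bundle of complete flags $E_\bullet$ in $V$. For a
permutation $w$, the relative Schubert cell $\Fl_w\subset\Fl$ consists of the
flags $E_i=\operatorname{span}(v_1,\dots,v_i)$ with $v_k$ monic of degree
$c_{w(k)}$. In this labeling $\Fl_{\rm id}=\Omega$. Put $K_0=1$,
$K_i=\prod_s(x-z_s)^{\sum_{k\le i}(b_{s,k}-k+1)}$, and
\begin{equation}\label{data}
T_i=K_{i+1}K_{i-1}/K_i^2,\qquad
l_i=\sum_{k\le i}(c_{w(k)}-k+1)-\deg K_i .
\end{equation}
The Wronskian $\Wr(E_i)$ is divisible by $K_i$, with quotient of degree $l_i$.
So $\Omega$ is empty if some $l_i$ is negative, and we exclude this case.

\subsection{Horizontal curves and critical points}
Let $\g$ be arbitrary again, and put $p_T=\sum_iT_if_i$. Call $P\in G(A[x])$
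{\it horizontal} if
$$
P^{-1}P'\ \in\ p_T+\bb\otimes A[x].
$$
This property is preserved by $G(A)$ acting on the left and by $U(A[x])$
acting on the right. By (\ref{gauss}), for $P\in M_l(A)$ it is equivalent to
\begin{equation}\label{hor}
m^{-1}m'=\sum_iT_iY_i^{-1}f_i .
\end{equation}
In particular $m_i'=T_i/Y_i$. This is the Wronskian equation
$\Wr(y_i,\tilde y_i)=T_i\prod_{j\ne i}y_j^{-a_{ij}}$ of \cite{MV1}, with
$\tilde y_i=y_im_i$. Set
$$
\mf_l(A)\ =\ U_-(A)\,\backslash\,\{P\in M_l(A)\ \text{horizontal}\}\,/\,U(A[x]).
$$
These are Miura opers with trivial monodromy, with no genericity imposed.

A point of $\mf_l(A)$ is determined by its tuple $y$. Indeed, (\ref{hor})
determines $m$ up to $U_-(A)$, and two elements of $M_l(A)$ with the same $m$
and $h$ differ by an element of $U(A[x])$.

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, $T_1,\dots,T_N$ any monic polynomials,
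and $l\in\mathbb{Z}^N_{\ge0}$.
\begin{enumerate}
\item The map $P\mapsto[P]$ identifies the functor $\mf_l$ with the scheme
$\Crit\Psi$.
\item Let $\g=\sll_{N+1}$ and let $T_i,l_i$ be given by (\ref{data}). Then
there is an isomorphism of schemes $\Fl_w\to\Crit\Psi$ under which
$y_i=\Wr(E_i)/K_i$, the Wronskians being taken monic.
\item The part of $Z_l$ where $y$ is generic becomes, after ordering the roots,
the product of the domain of $\Phi$ and a torus with coordinates
$u_1,\dots,u_{|l|}$. On it
$$
\Psi\ =\ \pm\,\Phi(t)\,\prod_a\big(u_ae^{-u_a}\big)^{d_{i(a)}} .
$$
\end{enumerate}
\end{theorem}

Part (3) is essentially the formula of \cite{GW,BDF}. We include it because it
comes out of the same computation. The function $ue^{-u}$ has the single
critical point $u=1$, which is nondegenerate. So we get the following
corollary, which for $\sll_{N+1}$ contains the isomorphism theorems of
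\cite{BMV}.

\begin{corollary}
The critical scheme of $\Phi$, modulo permutations of variables of the same
color, is the open subscheme of $\mf_l$ on which $y$ is generic. \qed
\end{corollary}

Put $\Lambda_\infty=\sum_s\Lambda_s-\sum_il_i\alpha_i$, and let $L_\Lambda$ be
the irreducible $\g$-module of highest weight $\Lambda$.

\begin{corollary}\label{count}
Let $\g=\sll_{N+1}$ and let $\Lambda_\infty$ be dominant. For all distinct
$z_s$, the critical points of $\Psi$ are isolated and the sum of their Milnor
numbers is the multiplicity of $L_{\Lambda_\infty}$ in
$\bigotimes_sL_{\Lambda_s}$. If the $z_s$ are real or generic, all critical
points are nondegenerate.
\end{corollary}

\begin{proof}
Put $l_0=l_{N+1}=0$, take $d$ large, and set
$$
b_{s,k}=k-1+\sum_{j<k}(\Lambda_s,\alpha_j),\qquad
c_k=k-1+l_k-l_{k-1}+\sum_{j<k}\deg T_j .
$$
The $c_k$ increase because $\Lambda_\infty$ is dominant. By the theorem,
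$\Crit\Psi=\Fl_{\rm id}=\Omega$. This scheme is finite, and its length is the
intersection number of the Schubert classes \cite{BMV}. That number is the
stated multiplicity by the Littlewood--Richardson rule. For real $z_s$ the
intersection is transverse \cite{MTV}, hence it is transverse for generic
$z_s$.
\end{proof}

\noindent{\bf Example:} Let $\g=\sll_3$, $T_1=T_2=x^2-1$ and $l=(2,2)$. The
trivial module occurs once in the tensor square of the adjoint module. The only
point of $\Omega$ is $V=\operatorname{span}(x^2,\,x^3+x,\,x^4+1)$, which
contains $(x\pm1)^4$ and $(x^2-1)^2$. Its tuple $y_1=y_2=x^2$ is not generic.
So $\Phi$ has no critical points, whereas $\Psi$ has exactly one, and it is
nondegenerate.

\section{Proof of Theorem \ref{main}}

\subsection{Coordinates}
If $y$ is generic, let $r_a=\hat y_{i(a)}(t_a)/y_{i(a)}'(t_a)$ be the residue
of $n_{i(a)}$ at $t_a$.

\begin{lemma}\label{chart}
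After ordering the roots, the map $[P]\mapsto(t,r)$ is an isomorphism from
the generic part of $Z_l$ to the product of the domain of $\Phi$ and
$(\C^*)^{|l|}$.
\end{lemma}

\begin{proof}
Both varieties are smooth of dimension $2|l|$, so it is enough to obtain a
bijection on $\C$-points. Let $t\in\C$ and $I=\{i\mid y_i(t)=0\}$. No two
elements of $I$ are adjacent in the Dynkin diagram. The open subset of $G$
where $\Delta_j\ne0$ for all $j\notin I$ is the big cell for the pair of
opposite parabolic subgroups of type $I$. Hence near $t$
\begin{equation}\label{local}
P=g_-\,\prod_{i\in I}\exp(m_if_i)\cdot h\cdot\prod_{i\in I}\exp(n_ie_i)\ g_+\ ,
\end{equation}
where $g_-\in U_-$ and $g_+\in U$ are regular at $t$. Up to a central factor
holomorphic at $t$, the Levi part of (\ref{local}) is the product over $i\in I$
of the $SL_2$-matrices
$$
Y_i^{1/2}\begin{pmatrix}1&n_i\\ m_i&Y_i^{-1}+m_in_i\end{pmatrix}.
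$$
Write $Y_i=(x-t)^2\tilde Y_i$, where $\tilde Y_i(t)\neq0$. An expression
(\ref{local}) is therefore regular at $t$ if and only if, for each $i\in I$,
the functions $m_i$ and $n_i$ have simple poles at $t$ whose residues $\tilde r$
and $r$ satisfy
\begin{equation}\label{rr}
\tilde r\,r\,\tilde Y_i(t)=-1 .
\end{equation}

So the $r_a$ are nonzero. Together with the $t_a$ they determine, at every
point of $\C$, the class of $m$ modulo regular left factors and the class of
$n$ modulo regular right factors. By partial fractions and induction on the
central series, any finite collection of such classes is realized by rational
$m$ and $n$ regular elsewhere in $\C$, uniquely up to $U_-(\C[x])$ and
$U(\C[x])$. This gives injectivity. For arbitrary nonzero $r_a$, define the
classes by (\ref{local}) and (\ref{rr}). Then $mhn$ is regular on $\C$ and lies
in $M_l(\C)$. This gives surjectivity.
\end{proof}

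\subsection{The differential of $\tau$}

\begin{lemma}\label{dtau}
The function $\tau$ is regular and nowhere zero on $Z_l$, and
\begin{equation}\label{theta}
\delta\log\tau=\oint\la P^{-1}P',\,n^{-1}\delta n\ra .
\end{equation}
\end{lemma}

\begin{proof}
Denote the integrand by $\omega$. Replacing $P$ by $Pg$ with $g\in U$ adds
$\la P^{-1}P',\delta g\,g^{-1}\ra$ to $\omega$. We also have
\begin{equation}\label{mod}
\delta P\,P^{-1}\equiv\Ad_P(n^{-1}\delta n)\quad\text{modulo }\bb_- .
\end{equation}
So replacing $P$ by $gP$ with $g\in U_-$ adds
$\la g^{-1}g',\delta P\,P^{-1}\ra$ to $\omega$. Both additions are regular
wherever $P$ and $g$ are. By (\ref{points}), the right side of (\ref{theta})
is thus a regular $1$-form on $Z_l$. Moreover, the residue of $\omega$ at a
point is not changed by factors $g_\pm$ regular at that point.

Consider the dense open set where $y$ is generic and all $t_a$ are distinct.
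Near $t=t_a$, with $i=i(a)$, we may assume by (\ref{local}) that
$m=\exp(\frac{\tilde r}{x-t}f_i)$ and $n=\exp(\frac{r}{x-t}e_i)$. By
(\ref{gauss}),
$$
\omega=d_i\,Y_i\,m_i'\,\delta n_i
=-d_i\,\tilde r\,\tilde Y_i(x)\Big(\frac{\delta r}{x-t}+\frac{r\,\delta t}{(x-t)^2}\Big).
$$
By (\ref{rr}) the residue is
$$
d_i\Big(\frac{\delta r}{r}+\frac{\tilde Y_i'(t)}{\tilde Y_i(t)}\,\delta t\Big)
=d_i\,\frac{\delta r_a}{r_a}+\sum_{b\ne a}\frac{(\alpha_{i(a)},\alpha_{i(b)})}{t_a-t_b}\,\delta t_a .
$$
The sum over $a$ is the logarithmic variation of
\begin{equation}\label{tau}
\prod_ar_a^{d_{i(a)}}\prod_{a<b}(t_a-t_b)^{(\alpha_{i(a)},\alpha_{i(b)})}=\pm\,\tau .
\end{equation}
This proves (\ref{theta}) on a dense set. A rational function on a smooth
variety whose logarithmic differential is regular has no zeros or poles. The
lemma follows.
\end{proof}

Put $u_a=T_{i(a)}(t_a)\,r_a$. Then $\chi=\sum_ad_{i(a)}u_a$, and (\ref{tau})
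gives $\tau=\pm\Phi\prod_au_a^{d_{i(a)}}$. With Lemma \ref{chart} this proves
part (3) of the theorem.

\subsection{Proof of part (1)}
Let $P\in M_l(A)$. Since $\delta\chi=\oint\la p_T,n^{-1}\delta n\ra$, Lemma
\ref{dtau} gives
$$
\delta\log\Psi=\oint\la P^{-1}P'-p_T,\ n^{-1}\delta n\ra .
$$
Introduce
$$
\nu=\Ad_m\Big(m^{-1}m'-\sum_iT_iY_i^{-1}f_i\Big)\ \in\ \uu_-\otimes A((x^{-1})).
$$
By (\ref{hor}), $P$ is horizontal if and only if $\nu=0$. By (\ref{gauss}),
$P^{-1}P'-p_T\equiv\Ad_{P^{-1}}\nu$ modulo $\bb$. Write $\delta P=\xi P$ with
$\xi\in\check\g\otimes A[x]$. Using $\la\bb,\uu\ra=\la\uu_-,\bb_-\ra=0$ and
(\ref{mod}), we obtain
$$
\delta\log\Psi=\oint\la\nu,\xi\ra .
$$

By (\ref{points}), the tangent vectors at $[P]$ are given by those $\xi$ for
which $\deg\delta y_i<l_i$ for all $i$. Adding $\sum q_ih_i$ to $\xi$, with
$q_i\in A[x]$, adds $q_iy_i$ to $\delta y_i$ and does not change
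$\la\nu,\xi\ra$. By division with remainder, every $\xi$ can be made into a
tangent vector in this way. Therefore $[P]$ is critical if and only if
$\oint\la\nu,\xi\ra=0$ for all polynomial $\xi$. This holds if and only if
$\nu$ is a polynomial.

Replacing $P$ by $gP$, with $g\in U_-(A[x])$, replaces $\nu$ by
$\Ad_g(g^{-1}g'+\nu)$. If $\nu$ is a polynomial, the equation $g^{-1}g'=-\nu$ is
solved in $U_-(A[x])$ by finitely many integrations, and the solution is unique
up to left multiplication by $U_-(A)$. If $\nu$ is not a polynomial, there is no
solution. Thus a point of $Z_l(A)$ is critical if and only if it has a
horizontal representative, and this representative is unique up to $U_-(A)$ and
$U(A[x])$. This proves part (1).

\subsection{Proof of part (2)}
Let $P\in M_l(A)$ be horizontal, with columns $P_1,\dots,P_{N+1}$. Let
$v=K_1P_1$ have entries $v_1,\dots,v_{N+1}$. Modulo $P_1,\dots,P_k$ we have
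$P_k'\equiv T_kP_{k+1}$. Since $K_1T_1\cdots T_{k-1}=K_k/K_{k-1}$, it follows
that
\begin{equation}\label{wedge}
v\wedge v'\wedge\dots\wedge v^{(k-1)}=K_k\ P_1\wedge\dots\wedge P_k,
\qquad k=1,\dots,N+1 .
\end{equation}
In particular $\Wr(v_1,\dots,v_k)=K_ky_k$, where $y_{N+1}=1$. The spans $E_k$ of
$v_1,\dots,v_k$ therefore define a morphism from $\mf_l$ to a variety of
partial flags in a space of polynomials. We show that it gives a bijection
$\mf_l(A)\to\Fl_w(A)$ for every finite dimensional local algebra $A$. It then
factors through $\Fl_w$ and is \'etale and bijective, hence an isomorphism.

By Lemma \ref{orders} at $\infty$, the flag $E_\bullet$ has an adapted basis of
monic polynomials of degrees $c_{w(1)},\dots,c_{w(N+1)}$. The matrix
$P(z_s)^{-1}P$ is horizontal and defines the same module $V=E_{N+1}$. Its
principal minors equal $1$ at $z_s$. By (\ref{wedge}) for this matrix and Lemma
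\ref{orders} at $z_s$, the module $V$ has a basis with the exponents $b_{s,k}$.
Hence $(V,E_\bullet)\in\Fl_w(A)$. The map is injective because the flag
determines $y$.

Conversely, let $(V,E_\bullet)\in\Fl_w(A)$. Scale an adapted monic basis by
nonzero numbers to get a basis $v$ for which all $\Wr(v_1,\dots,v_k)$ are
monic. A basis with exponents $b_{s,k}$ shows that the left side of
(\ref{wedge}) is divisible by $K_k$, and that the quotient does not vanish at
$z_s$ modulo the maximal ideal. Comparing degrees gives
$\Wr(v_1,\dots,v_{N+1})=K_{N+1}$, so the quotients do not vanish at other points
either. They satisfy the Pl\"ucker relations, as one sees after inverting
$K_{N+1}$. Hence they define an $A[x]$-point of $SL_{N+1}/U$. It lifts to a
matrix $P\in M_l(A)$ satisfying (\ref{wedge}).

Let $\mathsf W$ be the matrix with columns $v,v',\dots,v^{(N)}$. By
(\ref{wedge}), $P=\mathsf Wg$, where $g$ is upper triangular with diagonal
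entries $K_{k-1}/K_k$. The strictly lower triangular part of
$\mathsf W^{-1}\mathsf W'$ is $\sum f_k$. So that of $P^{-1}P'$ is $\sum T_kf_k$,
and $P$ is horizontal. This completes the proof of Theorem \ref{main}.

\section{Schubert cells and singularities of master functions}

By the splitting lemma \cite{AGV}, near a critical point a holomorphic function
can be written as ${\rm const}+f(s)+v_1^2+\dots+v_q^2$ in suitable coordinates
$(s,v)$, where $f$ has zero $2$-jet. We call $f$ {\it the residual germ}. It
is unique up to a change of coordinates, even if the critical point is not
isolated (Lemma \ref{residual}).

Keep $T_1,\dots,T_N$ fixed, and let $\rho$ be the half sum of the positive roots
of $\g$. Let $l^0\in\mathbb{Z}_{\ge0}^N$ be such that its weight
$\Lambda^0_\infty$ is dominant, and put $\Omega=\mf_{l^0}$. For an element $w$
of the Weyl group, of length $\ell(w)$, define $l^w$ by
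$\Lambda_\infty+\rho=w(\Lambda^0_\infty+\rho)$. For $\sll_{N+1}$, Theorem
\ref{main} shows that $\Omega$ is the Schubert intersection of Section
\ref{schubert} and that the $\mf_{l^w}$ are the cells of $\Fl$.

\begin{theorem}\label{cells}${}$
\begin{enumerate}
\item The scheme $\Omega$ is finite. If $l$ is not of the form $l^w$ for any
$l^0$ and $w$, then $\Psi_l$ has no critical points.
\item There is an injective immersion
$\iota:Z_{l^0}\times\C^{\ell(w)}\to Z_{l^w}$ with
$\Psi_{l^w}\circ\iota={\rm const}\cdot\Psi_{l^0}$, which maps
$\Omega\times\C^{\ell(w)}$ isomorphically onto $\Crit\Psi_{l^w}$. For
$V\in\Omega(A)$, the points $V$ and $\iota(V,c)$ have horizontal
representatives which differ by a left factor in $G(A)$.
\item Let $f_V$ be the residual germ of $\log\Psi_{l^0}$ at $V\in\Omega$. The
residual germ of $\log\Psi_{l^w}$ at $\iota(V,c)$ is $f_V$, with $\ell(w)$
additional variables on which it does not depend. If the tuple of $\iota(V,c)$
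is generic, the same holds for $\log\Phi$ at the corresponding critical point.
\end{enumerate}
\end{theorem}

For $\sll_{N+1}$ a left factor in $G(A)$ is a change of basis in $V$. So the
projection to $\Omega$ given by (2) is $(V,E_\bullet)\mapsto V$.

\begin{remark}
An isomorphism of critical schemes does not imply a statement such as (3). The
germs $s_1^4+s_2^5+c\,s_1^2s_2^3$ with $c\ne0$ have isomorphic critical schemes,
while $c$ is a modulus for changes of coordinates \cite{AGV}.
\end{remark}

\subsection{Reproduction away from the critical set}
Put
$$
\kappa_i=(\Lambda_\infty+\rho,\alpha_i)/d_i=\deg T_i+1-\sum_ja_{ij}l_j ,
$$
so that $T_i/Y_i=x^{\kappa_i-1}+\dots$. Here and below the dots stand for lower
powers of $x$. Adding $\kappa_i$ to $l_i$ applies the $i$-th simple reflection
to $\Lambda_\infty+\rho$. The next proposition extends the reproduction
procedure of \cite{MV1} to all points of $Z_l$.

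\begin{proposition}\label{step}
Suppose $\kappa=\kappa_i>0$, and let $l'$ be obtained from $l$ by adding $\kappa$
to $l_i$. There is an injective immersion $\iota:Z_l\times\C\to Z_{l'}$ with
$\Psi_{l'}\circ\iota={\rm const}\cdot\Psi_l$, which maps $\mf_l\times\C$
isomorphically onto $\mf_{l'}$. On horizontal representatives it is given by
left factors in $G(A)$.
\end{proposition}

\begin{proof}
For a nonzero integer $k$, let $\sigma_k$ be the matrix
$\left(\begin{smallmatrix}0&k\\-1/k&0\end{smallmatrix}\right)$ in the $i$-th
subgroup $SL_2\subset G$. Then $\sigma_{-k}=\sigma_k^{-1}$, and $\sigma_k$
normalizes $U^i_-=\{m\in U_-\mid m_i=0\}$. Suppose that $P=mhn$ has monic
principal minors and $m_i=x^k/k+\dots$. Write $m=g\exp(m_if_i)$ with
$g\in U^i_-$. Multiplying $2\times2$ matrices, we find that the Gauss factors
$\bar m,\bar h,\bar n$ of $\sigma_kP$ satisfy
\begin{equation}\label{sigma}
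\bar m_i=-\frac1{k^2m_i},\qquad \bar h=(km_i)^{h_i}h,\qquad
\bar n=\exp(\theta e_i)\,n,\quad\text{where }\ \theta=\frac1{m_iY_i}.
\end{equation}
So $y_i$ is replaced by a monic polynomial of degree $\deg y_i+k$, the other
$y_j$ do not change, and $\bar m_i=x^{-k}/(-k)+\dots$.

Given a point of $Z_l(A)$ and $c\in A$, choose a representative $P$ with
\begin{equation}\label{choice}
(m_i)_+=c+\int_0^x(T_i/Y_i)_+ .
\end{equation}
It is unique up to $U^i_-(A[x])$ and $U(A[x])$, and $m_i=x^\kappa/\kappa+\dots$.
Put $\iota([P],c)=[\sigma_\kappa P]$. Since $(\bar m_i)_+=0$, this class
determines $\sigma_\kappa P$ up to $U^i_-(A[x])$ and $U(A[x])$. Hence it
determines $[P]$ and $c$. Thus $\iota$ is injective on $A$-points for all $A$,
so it is an injective immersion.

By (\ref{sigma}), in passing from $P$ to $\sigma_\kappa P$ the function $\chi$
increases by $d_i\oint T_i\theta=d_i\kappa$. By (\ref{theta}) and (\ref{gauss}),
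$\delta\log\tau$ increases by
$$
\oint\la\Ad_n(P^{-1}P'),\,\delta\theta\,e_i\ra
=d_i\oint Y_i\,m_i'\,\delta\theta
=d_i\oint\frac{m_i'}{m_i}\cdot\frac{\delta\theta}{\theta}\ .
$$
The leading term of $\theta$ is fixed, so both factors in the last integrand
are $O(x^{-1})$, and the integral is zero. Hence
$\Psi_{l'}\circ\iota={\rm const}\cdot\Psi_l$.

A horizontal $P\in M_l(A)$ has $m_i'=T_i/Y_i$. For any $c$ it satisfies
(\ref{choice}) after a translation by $U_-(A)$, and then $\sigma_\kappa P$ is
horizontal. Conversely, a horizontal $Q\in M_{l'}(A)$ has
$m_i'=x^{-\kappa-1}+\dots$. After a translation by $U_-(A)$ it has
$m_i=x^{-\kappa}/(-\kappa)+\dots$. By (\ref{sigma}), $P=\sigma_{-\kappa}Q$ is
then a horizontal element of $M_l(A)$, and $[Q]=\iota([P],c)$ for some $c$.
\end{proof}

\subsection{Proof of Theorem \ref{cells}}
Part (2) follows by applying the proposition along a reduced word for $w$. Part
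(3) follows from (2), Lemma \ref{residual} and Theorem \ref{main}(3).

Suppose that $\mf_l$ is not empty. Then no $\kappa_i$ is zero, because the
derivative $m_i'$ has no term $x^{-1}$. If some $\kappa_i$ is negative, the last
step of the preceding proof gives a horizontal matrix in which $\deg y_i$ is
$l_i+\kappa_i$. After finitely many such steps all $\kappa_i$ are positive. So
$l$ is of the form $l^w$.

It remains to show that $\mf_l$ is finite if $\Lambda_\infty$ is dominant. We
adapt the argument given for generic tuples in \cite[Section 2.3]{MV1}.
Identify $h_i$ with $\alpha_i$, and put $\lambda=\sum_s\Lambda_s/(x-z_s)$ and
$\Lambda=\sum_s\Lambda_s$. For $X\in p_T+\bb\otimes\C(x)$ with Cartan component
$X_0$, let
$$
q(X)=\la X,X\ra-2(\lambda,X_0)+2(\rho,X_0').
$$
The substitution $X\mapsto\Ad_nX-n'n^{-1}$ adds $-2\sum d_iT_in_i'$ to
$\la X,X\ra$ and $\sum T_in_ih_i$ to $X_0$. Since
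$(\lambda,\alpha_i)=d_iT_i'/T_i$ and $(\rho,\alpha_i)=d_i$, it does not change
$q$. Apply this to $X=P^{-1}P'$ for a horizontal $P$. By (\ref{gauss}), the
function
$$
q=(\varphi,\varphi)-2(\lambda,\varphi)+2(\rho,\varphi'),\qquad
\varphi=h^{-1}h'=\sum_a\frac{\alpha_{i(a)}}{x-t_a},
$$
has poles only at the $z_s$. So the integral of $xq/2\pi\sqrt{-1}$ over any
circle enclosing the $z_s$ equals $(\beta,\beta)-2(\Lambda+\rho,\beta)$, where
$\beta=\sum l_i\alpha_i$.

If $\mf_l$ is infinite, its tuples form an infinite constructible set, which is
unbounded. Choose a sequence of them in which some roots tend to infinity and
the others converge. Let $\eta\neq0$ be the sum of the $\alpha_{i(a)}$ over the
former. Passing to the limit on a fixed large circle shows that
$(\beta,\beta)-2(\Lambda+\rho,\beta)$ is unchanged when $\beta$ is replaced by
$\beta-\eta$. This means $(\eta,\eta)+2(\Lambda_\infty+\rho,\eta)=0$, which is
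impossible as both terms are positive. \qed

\subsection{Kac--Moody algebras}
The formula for $\Phi$ makes sense for any symmetrizable Kac--Moody algebra. If
$y$ represents a critical point, the equation
$\Wr(y_i,\tilde y_i)=T_i\prod_{j\ne i}y_j^{-a_{ij}}$ has a polynomial solution
\cite{MV1}. A simple reproduction replaces $y_i$ by a monic polynomial in the
span of $y_i$ and $\tilde y_i$.

\begin{corollary}\label{KM}
For any symmetrizable Kac--Moody algebra, suppose that two critical points of
master functions are related by a simple reproduction. Then the residual germs
of $\log\Phi$ at these points agree, up to at most one variable on which the
germ does not depend.
\end{corollary}

\begin{proof}
Let the variables $s$ of colors other than $i$ range over a small ball $S$. Put
$T(s)=T_i\prod_{j\ne i}y_j^{-a_{ij}}$. Up to constants, both logarithms have the
form $d_i\log\Phi_{T(s)}+R(s)$ with the same $R$, where $\Phi_{T(s)}$ is an
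$\sll_2$ master function. By Theorem \ref{main}(3), replacing $\Phi_{T(s)}$ by
the complete master function $\Psi_{T(s)}$ does not change the residual germs.
The two points now correspond to two flags in the same two dimensional space of
polynomials. So each is $p$ or $\iota(p,c)$ for one and the same point $p$ of an
$\sll_2$ monopole space $Z_l$ with $\kappa>0$.

The proofs of Theorem \ref{main}(1) and Proposition \ref{step} apply to monic
polynomials $T_i\in A[x]$ without change. They give an immersion
$Z_l\times\C\times S\to Z_{l'}\times S$ over $S$. It preserves
$d_i\log\Psi_{T(s)}+R(s)$ up to a constant, and identifies the schemes on which
the differentials along the fibers over $S$ vanish. Since its image projects
submersively to $S$, it identifies the full critical schemes. Now apply Lemma
\ref{residual}.
\end{proof}

\section{The whole flag bundle as a critical scheme}

In this section $l=l^{w}$ for the longest element $w$, so all $\kappa_i$ are
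negative. Put $\gamma=\sum l_ih_i$. For the $i$-th simple root $\beta_i$ of $G$,
\begin{equation}\label{ineq}
\beta_i(\gamma)=\deg T_i+1-\kappa_i\ \ge\ \deg T_i+2 .
\end{equation}
Choose root vectors $e_\beta$ for the positive roots of $G$, with
$e_{\beta_i}=e_i$. Let $\A$ be the vector space of all sums
$$
\ba=\sum_{\beta>0}\ \sum_{0<j<\beta(\gamma)}\ba_{\beta,j}\,x^{-j}e_\beta .
$$
Put $\ml=x^{-1}\V[[x^{-1}]]$. Fix $q>0$ with $x^{-\gamma}\ml\subset x^q\ml$, and
let $\V[x]_{<q}$ be the space of $\V$-valued polynomials of degree less than
$q$. Define
$$
D(\ba)=\det\big(\V[x]_{<q}\to x^q\ml/x^{-\gamma}\ml,\quad v\mapsto e^{\ba}v\big),
\qquad \chi(\ba)=\oint\la p_T,\ba\ra .
$$
Both spaces have dimension $q\dim\V$, and we fix bases in them. The polynomial
$D$ does not depend on the $T_i$, and $\chi$ is linear. Let
$\A^o=\{D\ne0\}\subset\A$.

\begin{theorem}\label{whole}${}$
\begin{enumerate}
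\item There is an isomorphism $Z_l\cong\A^o\times U$ under which
$\Psi={\rm const}\cdot D(\ba)\,e^{-\chi(\ba)}$.
\item The scheme $\Omega$ is isomorphic to the fiber over $\chi$ of the map
$d\log D:\A^o\to\A^*$.
\item The function $\Psi$ extends to the smooth variety
$\A^o\times(B_-\backslash G)$, in which $Z_l$ is open and dense. Its critical
scheme there is $\Omega\times(B_-\backslash G)$. For $\sll_{N+1}$, the
isomorphism of Theorem \ref{main}(2) extends to an isomorphism of $\Fl$ with
this critical scheme.
\end{enumerate}
\end{theorem}

\noindent{\bf Example:} For $\sll_2$, $D$ is up to sign the Hankel determinant
$\det(\ba_{j+k-1})_{j,k=1}^l$. The equations of $\Omega$ are
$$
\sum_{j=1}^{2l-1}\frac{\partial\log D}{\partial\ba_j}\ x^{j-1}=T_1(x).
$$
In this case the link with $\Gr(2,l+1)$ is known: the inverse of a Hankel matrix
is a B\'ezout matrix, see \cite{MSUZ}.

\begin{proof}
Put $\Gamma_\ba=x^\gamma e^\ba$. We have $D(\ba)\ne0$ if and only if there is no
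nonzero $v\in\V[x]$ with $\Gamma_\ba v\in\ml$. By the Birkhoff decomposition,
$\Gamma_\ba\in G(\C[[x^{-1}]])\,x^\mu\,G(\C[x])$ for some coweight $\mu$. Since
$\V$ is faithful and $\tr_\V\mu=0$, the condition $D(\ba)\ne0$ means $\mu=0$.
The big Birkhoff cell is open in the loop group, and the factorization on it
is algebraic \cite{Fa}. So for $\ba\in\A^o(A)$ there is a unique
$P_\ba\in G(A[x])$ with $P_\ba\Gamma_\ba^{-1}=1+O(x^{-1})$.

Let $U^\gamma=x^{-\gamma}U(A[[x^{-1}]])x^\gamma$. The space
$\uu\otimes A((x^{-1}))$ is, root by root, the direct sum of the Lie algebra of
$U^\gamma$, of $\A\otimes A$, and of $\uu\otimes A[x]$. By induction on the height
of roots, there is a unique factorization
\begin{equation}\label{three}
U\big(A((x^{-1}))\big)=U^\gamma\cdot\exp(\A\otimes A)\cdot U(A[x]).
\end{equation}

Let $\ba\in\A^o(A)$ and $g\in U(A)$. The Gauss decomposition of
$gP_\ba\Gamma_\ba^{-1}=g+O(x^{-1})$ shows that $P=gP_\ba$ is a based element of
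$M_l(A)$, with $n=\tilde n\,e^\ba$ and $\tilde n\in U^\gamma$. Conversely, by
(\ref{three}) a point of $Z_l(A)$ has a unique based representative $P$ with $n$
of this form. Then $P\Gamma_\ba^{-1}$ lies in $G(A[[x^{-1}]])$, and its value $g$
at infinity lies in $U(A)$. So $\ba\in\A^o(A)$ and $P=gP_\ba$. This gives the
isomorphism $Z_l\cong\A^o\times U$.

By (\ref{ineq}), $\oint T_i\tilde n_i=0$, so the two meanings of $\chi$ agree.
Put $X=e^{-\ba}\delta e^\ba$. Then
$n^{-1}\delta n=X+\Ad_{n^{-1}}(\delta\tilde n\,\tilde n^{-1})$. By
(\ref{gauss}), the second term contributes
$\la m^{-1}m',\Ad_h(\delta\tilde n\,\tilde n^{-1})\ra=O(x^{-2})$ to the
integrand of (\ref{theta}). Hence
$$
\delta\log\tau=\oint\tr\,(P_\ba^{-1}P_\ba'\,X).
$$

We next compute $\delta\log D$, in the manner of Widom's formula for block
Toeplitz determinants \cite{W}. It is the trace of $v\mapsto\Pi(Xv)$ on
$\V[x]_{<q}$, where $\Pi$ is the projection of $x^q\ml$ to $\V[x]_{<q}$ along
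$\Gamma_\ba^{-1}\ml=P_\ba^{-1}\ml$. Explicitly,
$$
\Pi f=P_\ba^{-1}(P_\ba f)_+=f_++\oint_z\mathsf K(x,z)f(z),\qquad
\mathsf K(x,z)=P_\ba(x)^{-1}\,\frac{P_\ba(z)-P_\ba(x)}{z-x}.
$$
The polynomial $\mathsf K$ has degree less than $q$ in $x$, because
$\Pi\ml\subset\V[x]_{<q}$. The operator $v\mapsto(Xv)_+$ lowers degrees and has
trace zero. Therefore
$$
\delta\log D=\oint\tr\,\big(\mathsf K(x,x)X(x)\big)=\delta\log\tau .
$$
This proves (1).

Let $\Omega'=\Crit(De^{-\chi})$ be the fiber in (2). Then
$\mf_l=\Omega'\times U$. A horizontal element of $M_l(A)$ has
$m^{-1}m'=O(x^{-2})$, so it is based up to $U_-(A)$. Hence $P_\ba$ is horizontal
for $\ba\in\Omega'(A)$. By (\ref{three}), the double coset
$G(A)\,P_\ba\,U(A[x])$ determines $\ba$. By Theorem \ref{cells}(2), the projection
$$
\Omega\times\C^{\ell(w)}\cong\mf_l\ \to\ \Omega'
$$
therefore factors through a morphism $\Omega\to\Omega'$. The projection is flat
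with fiber $U$. So this morphism of finite schemes is flat, and each of its
fibers is one reduced point. It is thus an isomorphism, which proves (2).

The group $U$ is open and dense in $B_-\backslash G$, so the first two
statements of (3) follow from (1) and (2). For $\sll_{N+1}$, let $v$ be the first
column of $K_1P_\ba$. Its entries form a basis of the universal bundle on
$\Omega$. Send $(\ba,B_-g)$ to the flag spanned by the successive entries of
$gv$. This identifies $\Omega\times(B_-\backslash G)$ with $\Fl$, and for
$g\in U$ it is the map used to prove Theorem \ref{main}(2).
\end{proof}

\appendix\section{}

\subsection{Orders of Wronskians}
Let $\zeta=x-z$ with $z\in\C$, or $\zeta=x^{-1}$. Say that $f\in A((\zeta))$ {\it has
order $p$} if $f$ is $\zeta^p$ times a unit of $A[[\zeta]]$. The following argument
is taken from \cite[Section 2]{BMV}.

\begin{lemma}\label{orders}
Let $A$ be a local ring and $v_1,\dots,v_r\in A[x]$. Suppose that each
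$\Wr(v_1,\dots,v_k)$ has an order. Then, after adding to each $v_k$ a linear
combination of the preceding ones, the $v_k$ have distinct orders $p_k$. The
order of $\Wr(v_1,\dots,v_k)$ is $p_1+\dots+p_k-\binom k2$ at a finite point, and
$p_1+\dots+p_k+\binom k2$ at infinity.
\end{lemma}

\begin{proof}
Assume that $v_1,\dots,v_{k-1}$ have been adjusted. By solving a triangular
system, remove from $v_k$ the terms $\zeta^{p_1},\dots,\zeta^{p_{k-1}}$. The result
is not zero, since the Wronskian is not. Let $c\,\zeta^{p_k}$, $c\ne0$, be its
lowest term. The lowest term of $\Wr(v_1,\dots,v_k)$ has the stated exponent.
Its coefficient is $c$ times a unit times the Vandermonde determinant of
$p_1,\dots,p_k$. By hypothesis this coefficient is a unit, so $c$ is a unit.
\end{proof}

\subsection{Residual germs}
The next lemma is a form of a known fact on embeddings of critical charts, see
\cite{J}.

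\begin{lemma}\label{residual}
Let $F$ be a holomorphic germ on a manifold $M$ at a critical point. Let $M'$
be a submanifold through that point. Suppose that $F$ and $F|_{M'}$ have the
same critical scheme, as germs of subschemes of $M$. Then any residual germ of
$F|_{M'}$ differs from any residual germ of $F$ by a change of coordinates.
\end{lemma}

For $M'=M$ this is the uniqueness of the residual germ.

\begin{proof}
Assume the critical value is zero. Write $F=f(s)+\sum v_j^2$ and
$F|_{M'}=\tilde f(\tilde s)+\sum\tilde v_j^2$ with residual germs $f,\tilde f$.
Let $\emm$ be the maximal ideal of $\C\{s\}$ and $J\subset\emm^2$ the Jacobian
ideal of $f$. The submanifold $\{\tilde v=0\}$ of $M'$ contains the critical
scheme and has the same tangent space as that scheme, namely $\{v=0\}$. Hence it
is a graph $v=\phi(s)$ with all $\phi_j\in J$. So $\tilde f$ is equivalent to
$f+\psi$, where $\psi=\sum\phi_j^2\in J^2$.

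Put $f_c=f+c\,\psi$. The partial derivatives of $\psi$ lie in $\emm J$. So the
gradient of $f_c$ is the gradient of $f$ multiplied by a matrix which is the
identity at $s=0$. Since $\psi\in\emm J$, we can write
$\psi=\sum g_j(s,c)\,\partial f_c/\partial s_j$ near $\{0\}\times[0,1]$, with
$g_j(0,c)=0$. The flow of $\partial_c-\sum g_j\partial_{s_j}$ preserves both
$f_c(s)$ and the line $s=0$. It carries $f$ to $f+\psi$.
\end{proof}

\end{document}
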